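\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CV}{{\mathcal V}}

\begin{document}
\title[Local and global multiplicativity]{Local and global multiplicativity of perverse filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z.~Zhang conjectured that the perverse filtration of a flat proper morphism of nonsingular varieties is multiplicative if and only if it is multiplicative on every fiber. We disprove both implications, and for quasi-projective varieties we find the exact range of dimensions in which each of them holds. Local multiplicativity implies global multiplicativity when the base has dimension at most $2$ or the fibers have dimension at most $3$. The converse holds when the base or the fibers have dimension at most $1$. In all other cases there are projective counterexamples.
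\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Varieties are complex and quasi-projective. Sheaves and cohomology groups have rational coefficients.

\subsection{The local-global conjecture}
This paper settles a conjecture of Z.~Zhang \cite{Z3}, which asserts that the multiplicativity of a perverse filtration can be tested fiber by fiber.

By a \emph{fibration of type $(b,r)$} we mean a flat proper morphism $f: X \to Y$ of nonsingular irreducible varieties, with $\dim Y = b$ and with fibers of dimension $r$. We set
\[
K := Rf_*\BQ_X, \qquad K_{\leq i} := {}^{\mathfrak p}\tau_{\leq b+i}K, \qquad K_{>i} := {}^{\mathfrak p}\tau_{>b+i}K.
\]
The \emph{perverse filtrations} on the cohomology of $X$ and of a fiber $X_y$ are
\begin{align*}
P_iH^*(X) &:= \mathrm{Im}\left\{H^*(Y,K_{\leq i}) \to H^*(X)\right\},\\
P_iH^*(X_y) &:= \mathrm{Im}\left\{\CH^*(K_{\leq i})_y \to H^*(X_y)\right\}.
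\end{align*}
We call $f$ \emph{multiplicative} if $P_i \cdot P_j \subset P_{i+j}$ holds in $H^*(X)$ for all $i,j$. We call it \emph{locally multiplicative} if the same holds in $H^*(X_y)$ for every $y \in Y$.

Multiplicativity fails in general; see \cite[Example 1.5]{Z1}. Its importance comes from the $P=W$ conjecture of de Cataldo--Hausel--Migliorini \cite{dCHM}, now a theorem \cite{MS,HMMS}, which is equivalent to the multiplicativity of the Hitchin fibration \cite{dCMS}. Perverse truncation is local on the base, so one may expect multiplicativity to be a local property too. This expectation was recorded as a folklore conjecture in \cite{Z3}.

\begin{conj}[{\cite[Conjecture 1.1]{Z3}}]\label{conj}
A fibration is multiplicative if and only if it is locally multiplicative.
\end{conj}

The evidence comes from cases where both properties have been determined. Both hold for a surface fibered over a curve \cite{Z1,Z3}. For the map $S^{[n]} \to C^{(n)}$ induced by a fibered surface $S \to C$, with $n \geq 2$, Zhang showed that each holds exactly when $S \to C$ is elliptic \cite{Z2,Z3}. Maulik--Shen--Yin \cite{MSY} proved both for a class of abelian fibrations which includes compactified Jacobian fibrations of integral locally planar curves.

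We prove that both implications of Conjecture \ref{conj} are false, and we determine the types for which each is true.

\begin{thm}\label{main}
Fix integers $b,r \geq 0$.
\begin{enumerate}
\item[(i)] All locally multiplicative fibrations of type $(b,r)$ are multiplicative if and only if $b \leq 2$ or $r \leq 3$.
\item[(ii)] All multiplicative fibrations of type $(b,r)$ are locally multiplicative if and only if $b \leq 1$ or $r \leq 1$.
\end{enumerate}
\end{thm}

In particular, the global-to-local implication first fails when $\dim X = 4$, and the local-to-global implication first fails when $\dim X = 7$. The smallest counterexamples can be chosen as follows.

\begin{thm}\label{examples}
\begin{enumerate}
\item[(i)] There is a projective fourfold with trivial canonical bundle, fibered in abelian surfaces, such that the fibration is multiplicative but not locally multiplicative. There is also a non-multiplicative fibration over the same base which becomes isomorphic to it after a finite \'etale base change.
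\item[(ii)] There is a fibration of projective varieties of type $(3,4)$, smooth over the complement of a curve, which is locally multiplicative but not multiplicative.
\end{enumerate}
\end{thm}

By (i), no condition on the germs of $f$ along its fibers can be equivalent to multiplicativity, even for abelian fibrations. The fibers in (ii) are uniruled, and we do not know if there is such an example among abelian fibrations.

The positive parts of Theorem \ref{main} are proven at the level of complexes. We call $f$ \emph{strongly multiplicative} if the composition
\begin{equation}\label{strong}
K_{\leq i} \otimes K_{\leq j} \to K \otimes K \xrightarrow{\ \cup\ } K \to K_{>i+j}
\end{equation}
vanishes for all $i,j$. This implies both multiplicativity and local multiplicativity. The technique of bounding a cup product on the truncations of $K$ is that of Maulik--Shen \cite{MS}, who introduced it for a single class under the name of strong perversity. The bilinear condition (\ref{strong}) appears in \cite{MSY}.

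\begin{thm}\label{criteria}
Let $f: X \to Y$ be a fibration of type $(b,r)$.
\begin{enumerate}
\item[(i)] If $b \leq 2$ or $r \leq 3$, and $f$ is locally multiplicative, then $f$ is strongly multiplicative.
\item[(ii)] If $b \leq 1$ or $r \leq 1$, and $f$ is multiplicative, then $f$ is strongly multiplicative.
\item[(iii)] For any $b$ and $r$, the fibration $f$ is strongly multiplicative if and only if its base change to every nonempty Zariski open subset of $Y \times \BA^N$ is multiplicative, for every $N \geq 0$.
\end{enumerate}
\end{thm}

Part (iii) gives a corrected global-to-local statement which is valid in all dimensions.

\subsection{Idea of the proof}
The argument consists of three steps.

\begin{enumerate}
\item[Step 1.] \emph{Triple products}: By duality, the morphism (\ref{strong}) is a collection of linear forms on the groups $H_c^{2\dim X}(Y, A_1 \otimes A_2 \otimes A_3)$, where the $A_k$ are summands in the decomposition theorem. This is explained in Section \ref{sec1}.

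\item[Step 2.] \emph{Relevant strata}: The support condition and the weak Lefschetz theorem bound the stalks of the $A_k$. In the range of Theorem \ref{criteria} (i), these bounds leave room for only one stratum of $Y$ to contribute, and only through its top cohomology. The linear form is then determined by a single fiber. We prove Theorem \ref{criteria} in Section \ref{sec2}.

\item[Step 3.] \emph{Counterexamples}: Outside these ranges two things can go wrong. A product which is nonzero on a fiber can be hidden from $H^*(X)$ by monodromy. A product which is zero on every fiber can survive in $H^1$ of a stratum. We realize these possibilities in Sections \ref{sec3} and \ref{sec4} respectively.
\end{enumerate}

\section{Perverse filtrations and triple products}\label{sec1}

This section expresses the three notions of multiplicativity through one collection of morphisms (Lemma \ref{triples}). We fix a fibration $f: X \to Y$ of type $(b,r)$ and put $n := b+r$.

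\subsection{Constituents}
By the decomposition theorem \cite[Th\'eor\`eme 6.2.5]{BBD}, the complex $K$ is a finite direct sum of shifted simple perverse sheaves. We fix such a decomposition and call its summands the \emph{constituents} of $K$. A constituent $A$ has \emph{level} $i$ if $A[b+i]$ is perverse. Thus $K_{\leq i}$ is the sum of the constituents of level at most $i$.

Let $\omega_Y = \BQ_Y[2b]$ be the dualizing complex, and write
\[
A^\vee := R\CH om(A, \omega_Y[-2n]).
\]
If $A$ has level $i$, then $A^\vee[b+2r-i]$ is perverse. The cup product and the trace $K \to \omega_Y[-2n]$ induce the Poincar\'e--Verdier duality isomorphism
\begin{equation}\label{duality}
K \xrightarrow{\ \sim\ } K^\vee = \bigoplus_A A^\vee.
\end{equation}
It identifies the morphism $K \to K_{>k}$ with the projection to the sum of those $A^\vee$ for which $A$ has level less than $2r-k$. In particular, if $X$ is projective, then
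\begin{equation}\label{orth}
\int_X \alpha\beta = 0 \qquad \text{for } \alpha \in P_iH^*(X),\ \beta \in P_jH^*(X),\ i+j < 2r.
\end{equation}

\subsection{Deficient triples}
A triple $(A_1,A_2,A_3)$ of constituents, of levels $i_1,i_2,i_3$, is called \emph{deficient} if
\[
i_1+i_2+i_3 < 2r.
\]
Using (\ref{duality}), we attach to it the morphism
\[
\mu: A_1 \otimes A_2 \to K \otimes K \xrightarrow{\ \cup\ } K \to A_3^\vee.
\]

\begin{lem}\label{triples}
\begin{enumerate}
\item[(i)] The fibration $f$ is strongly multiplicative if and only if $\mu = 0$ for all deficient triples.
\item[(ii)] It is multiplicative if and only if, for all deficient triples, $\mu$ induces the zero map
\[
H^*(Y,A_1) \otimes H^*(Y,A_2) \to H^*(Y,A_3^\vee).
\]
\item[(iii)] It is locally multiplicative if and only if, for all deficient triples, $\mu$ induces the zero map on the cohomology of every stalk.
\end{enumerate}
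\end{lem}

\begin{proof}
By the description of $K \to K_{>k}$ above, the components of the morphisms (\ref{strong}) are exactly the morphisms $\mu$ of the deficient triples. This gives (i). Parts (ii) and (iii) follow because $P_k$ is the kernel of the map induced by $K \to K_{>k}$, both on global cohomology and on stalks.
\end{proof}

By adjunction, $\mu$ corresponds to the composition
\[
A_1 \otimes A_2 \otimes A_3 \to K^{\otimes 3} \xrightarrow{\ \cup\ } K \to \omega_Y[-2n].
\]
The cup product is associative and graded commutative, so the vanishing of $\mu$ does not depend on the ordering of the triple. By Verdier duality, $\mu$ also corresponds to a linear form
\begin{equation}\label{lambda}
\lambda: H_c^{2n}(Y, A_1 \otimes A_2 \otimes A_3) \to \BQ.
\end{equation}
If $B \subset Y$ is open in the classical topology, then $\mu|_B$ corresponds to the pullback of $\lambda$ to $H_c^{2n}(B, A_1 \otimes A_2 \otimes A_3)$.

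\subsection{Base change and products}
We record two formal properties for later use.

\begin{lem}\label{formal}
\begin{enumerate}
\item[(i)] Let $f': X' \to Y'$ be a fibration obtained from $f$ by a smooth base change $q: Y' \to Y$. Then the perverse filtrations on $H^*(X'_{y'}) = H^*(X_{q(y')})$ agree. If $f$ is strongly multiplicative, so is $f'$. If $q$ is finite \'etale, then $P_iH^*(X)$ is the preimage of $P_iH^*(X')$.
\item[(ii)] Let $T$ and $T'$ be nonsingular irreducible projective varieties. The fibration $X \times T \times T' \to Y \times T$ is multiplicative if and only if $f$ is. The same holds for local multiplicativity.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $Rf'_*\BQ_{X'} = q^*K$, and $q^*[\dim Y' - \dim Y]$ is perverse $t$-exact. Hence $(q^*K)_{\leq i} = q^*(K_{\leq i})$, which gives the first two assertions. The last one holds because $H^*(Y,K_{>i}) \to H^*(Y',q^*K_{>i})$ is injective when $q$ is finite \'etale.

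(ii) The new direct image is $(K \boxtimes \BQ_T) \otimes H^*(T')$. So the perverse filtration on
\[
H^*(X) \otimes H^*(T) \otimes H^*(T')
\]
is the tensor product filtration, where $H^*(T)$ is placed in level $0$ and $H^d(T')$ in level $d$. The last two filtrations are multiplicative, and the subring $H^*(X)$ inherits its own filtration. This proves the global statement. The same argument applies to $H^*(X_y) \otimes H^*(T')$.
\end{proof}

\section{Criteria for strong multiplicativity}\label{sec2}

Here we prove Theorem \ref{criteria}. Parts (i) and (ii) rest on Proposition \ref{relevant}, which locates the strata contributing to the source of (\ref{lambda}). Part (iii) is independent of it.

\subsection{Bounds for stalks}
Choose a stratification of $Y$ by nonsingular irreducible locally closed subvarieties on which the cohomology sheaves of $K$ are locally constant. The same is then true for each constituent.

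The second assertion below is the usual support condition. The first is a stalkwise form of the Goresky--MacPherson inequality; compare \cite[Section 7.3]{Ngo}.

\begin{lem}\label{stalk}
Let $A$ be a constituent of level $i$, and let $S$ be a stratum of codimension $c$. Suppose that $\CH^{i+m}(A)|_S \neq 0$. Then
\begin{enumerate}
\item[(i)] $m \leq i$;
\item[(ii)] $m \leq c$, with equality only if the support of $A$ is $\overline{S}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\CP := A[b+i]$. This is a simple perverse sheaf with $\CH^{m-b}(\CP)|_S \neq 0$. The support condition for an intersection complex gives $m-b \leq -\dim S$, with equality only if $S$ is dense in the support of $\CP$. This is (ii).

For (i), fix $y \in S$. We must show that $\CH^d(A)_y = 0$ for $d > 2i$. This is clear if $i \geq r$, since $\dim X_y = r$. Suppose $i < r$. Embed $X$ in a projective space, and let $X_t$ be its intersection with $t$ general hyperplanes. Then $X_t$ is either empty or nonsingular of pure dimension $n-t$, and its fiber over $y$ has dimension at most $r-t$. Let $K_t$ be the direct image of $\BQ_{X_t}$ on $Y$.

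Since $f$ is proper, the morphism $u: X_t \smallsetminus X_{t+1} \to Y$ is affine. Therefore $Ru_!$ is left exact for the perverse $t$-structure \cite[Corollaire 4.1.2]{BBD}, and ${}^{\mathfrak p}\CH^k(Ru_!\BQ) = 0$ for $k < n-t$. It follows that
\[
{}^{\mathfrak p}\CH^{b+i}(K_t) \to {}^{\mathfrak p}\CH^{b+i}(K_{t+1})
\]
is injective for $t < r-i$. So $\CP$ is a subobject of ${}^{\mathfrak p}\CH^{b+i}(K_{r-i})$. By the decomposition theorem for $X_{r-i} \to Y$, the complex $A$ is isomorphic to a direct summand of $K_{r-i}$. The fiber of $X_{r-i}$ over $y$ has dimension at most $i$, so it has no cohomology in degrees $d > 2i$.
\end{proof}

\subsection{Relevant strata}
Fix a deficient triple $(A_1,A_2,A_3)$, and put $A := A_1 \otimes A_2 \otimes A_3$. We call a stratum $S$ \emph{relevant} if
\begin{equation}\label{E2}
H_c^p(S,\CH^q(A)) \neq 0 \qquad \text{for some } p,q \text{ with } p+q = 2n.
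\end{equation}
Let $Z \subset Y$ be a locally closed union of strata, none of which is relevant. The hypercohomology spectral sequence and the excision sequences give
\begin{equation}\label{vanish}
H_c^{2n}(Z,A) = 0.
\end{equation}
In particular, $\mu = 0$ if there is no relevant stratum.

\begin{prop}\label{relevant}
Let $S$ be a relevant stratum of codimension $c$.
\begin{enumerate}
\item[(i)] We have $1 \leq c \leq \min(b,r-1)$.
\item[(ii)] If $c = 1$, then each $A_k$ has support $\overline{S}$ and level at least $1$.
\item[(iii)] If $b \leq 2$ or $r \leq 3$, then some $A_k$ has support $\overline{S}$, and (\ref{E2}) holds only for $p = 2\dim S$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $p,q$ as in (\ref{E2}), and write $p = 2\dim S - s$. Then $0 \leq s \leq 2(b-c)$ and $q = 2r+2c+s$. By the K\"unneth formula, there are integers $m_1,m_2,m_3$ with
\[
q = \sum_{k=1}^3 (i_k+m_k), \qquad \CH^{i_k+m_k}(A_k)|_S \neq 0.
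\]
Since $i_1+i_2+i_3 \leq 2r-1$, we obtain
\begin{equation}\label{lower}
m_1+m_2+m_3 \geq 2c+s+1.
\end{equation}
By Lemma \ref{stalk}, the left-hand side is at most $3c$, and it is also at most $i_1+i_2+i_3 \leq 2r-1$. Altogether
\begin{equation}\label{three}
0 \leq s \leq \min\big(c-1,\ 2(b-c),\ 2(r-1-c)\big).
\end{equation}
This proves (i). If $c = 1$, then (\ref{lower}) forces $m_1 = m_2 = m_3 = 1$, and (ii) follows from Lemma \ref{stalk}.

In the situation of (iii) we have $\min(b,r-1) \leq 2$. So either $c = 1$, or $c = 2 = \min(b,r-1)$. In both cases (\ref{three}) gives $s = 0$. Moreover $2c+1 > 3(c-1)$, so (\ref{lower}) forces $m_k = c$ for some $k$. By Lemma \ref{stalk} (ii), the support of this $A_k$ is $\overline{S}$.
\end{proof}

\subsection{Proof of Theorem \ref{criteria} (i) and (ii)}
By Lemma \ref{triples} (i), we have to show that $\mu = 0$ for each deficient triple. We may assume that there is a relevant stratum $S$.

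We begin with (i). By Proposition \ref{relevant} (iii), we may reorder the triple so that $A_3$ has support $\overline{S}$. Since $A|_S \neq 0$, the closed support of $A$ is also $\overline{S}$. This applies to any relevant stratum, so $S$ is the only one. Choose a point $y \in S$ and a classical open neighborhood $B \subset Y$ of $y$ such that $B \cap \overline{S}$ is a ball in $S$.

\medskip
\noindent{\bf Claim.} The map $H_c^{2n}(B,A) \to H_c^{2n}(Y,A)$ is surjective.

\begin{proof}[Proof of Claim]
This map is the composition
\[
H_c^{2n}(B \cap S,A) \to H_c^{2n}(S,A) \to H_c^{2n}(\overline{S},A).
\]
The second arrow is surjective by (\ref{vanish}) applied to $\overline{S} \smallsetminus S$.

For the first arrow, put $p := 2\dim S$ and $L := \CH^{2n-p}(A)|_S$. The hypercohomology spectral sequence has an edge map $H_c^p(S,L) \to H_c^{2n}(S,A)$. It is surjective, since by Proposition \ref{relevant} (iii) all other terms of total degree $2n$ vanish. It is also compatible with the edge map for $B \cap S$. Finally, $H_c^p(B \cap S,L) \to H_c^p(S,L)$ is surjective, because it is the projection from $L_y$ to its monodromy coinvariants.
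\end{proof}

In view of (\ref{lambda}) and the claim, it is enough to prove $\mu|_B = 0$. Let $\iota: B \cap S \hookrightarrow B$ be the closed embedding. The complex $A_3|_B$ is the direct image under $\iota$ of a shifted local system, and hence so is $A_3^\vee|_B$. By adjunction, $\mu|_B$ is determined by $\iota^*\mu$. The latter is a morphism between complexes with locally constant cohomology on a ball. It is therefore determined by its effect on the cohomology of the stalks at $y$. This effect is zero by Lemma \ref{triples} (iii), and (i) follows.

For (ii), the existence of a relevant stratum forces $b = c = 1$, by Proposition \ref{relevant} (i). By Proposition \ref{relevant} (ii), the complexes $A_1$, $A_2$ and $A_3^\vee$ are then supported at one point. So $\mu$ is determined by the map of Lemma \ref{triples} (ii), which is zero. \qed

\begin{rmk}
Conjecture \ref{conj} is stated in \cite{Z3} without assuming quasi-projectivity. In the proof above, that assumption enters only through Lemma \ref{stalk} (i). This lemma is not needed for the cases $b \leq 2$ of (i) and $b \leq 1$ of (ii), which therefore hold for arbitrary nonsingular varieties.
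\end{rmk}

\subsection{Proof of Theorem \ref{criteria} (iii)}
One direction is Lemma \ref{formal} (i). For the other, we construct a single base change whose cohomology detects the morphisms (\ref{strong}).

By Jouanolou's lemma \cite[Lemme 1.5]{Jou}, there is an affine variety $\widetilde{X}$ which is a torsor over $X$ under a vector bundle, of rank $e$ say. The direct image with compact supports of $\BQ_{\widetilde{X}}$ on $Y$ is $K[-2e]$. Choose a closed embedding $\widetilde{X} \subset \BA^N$ with $N > n+e$. It induces a closed embedding $\widetilde{X} \subset Y \times \BA^N$ over $Y$. Let $p: U \to Y$ be the projection from the open complement. We have a distinguished triangle
\[
Rp_!\BQ_U \to \BQ_Y[-2N] \to K[-2e] \xrightarrow{+1}.
\]
The second arrow is an element of $H^{2N-2e}(X) = 0$. Hence
\[
M := Rp_!\BQ_U[2N] \simeq \BQ_Y \oplus K[m], \qquad m := 2N-2e-1.
\]
Since $K_{\leq i}$ is a direct summand of $K$, we obtain split epimorphisms $\rho_i: M \to K_{\leq i}[m]$.

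The morphism $p$ is smooth of relative dimension $N$, so $Rp_![2N]$ is left adjoint to $p^*$. Thus $\rho_i$ corresponds to a class $\alpha_i \in H^m(U,p^*K_{\leq i})$. Now consider the Zariski open subset
\[
U' := U \times_Y U \subset Y \times \BA^{2N}
\]
with its projection $q: U' \to Y$. The K\"unneth isomorphism $Rq_!\BQ_{U'}[4N] \simeq M \otimes M$ gives
\[
\mathrm{Hom}(M \otimes M, C) = H^0(U',q^*C)
\]
for every $C \in D^b_c(Y)$. Under this identification, $\rho_i \otimes \rho_j$ corresponds up to sign to $\mathrm{pr}_1^*\alpha_i \cup \mathrm{pr}_2^*\alpha_j$.

Let $\phi$ be the morphism (\ref{strong}). The classes $\mathrm{pr}_1^*\alpha_i$ and $\mathrm{pr}_2^*\alpha_j$ define elements of $P_i$ and $P_j$ in $H^*(X \times_Y U')$. The morphism $\phi[2m] \circ (\rho_i \otimes \rho_j)$ corresponds up to sign to the image of their product in $H^{2m}(U',q^*K_{>i+j})$. If the base change of $f$ to $U'$ is multiplicative, this image is zero. As $\rho_i \otimes \rho_j$ is a split epimorphism, we conclude that $\phi = 0$. \qed

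\section{An abelian surface fibration}\label{sec3}

In this section we prove Theorem \ref{examples} (i). We start from a fibered Calabi--Yau threefold of the kind constructed by Schoen \cite{Schoen}, where the components of the singular fibers violate multiplicativity. We then twist it by a finite group which permutes these components.

\subsection{The Hesse pencil}
Let $R \to \BP^1$ be the rational elliptic surface defined by the pencil of plane cubics spanned by $x^3+y^3+z^3$ and $xyz$. We use the following classical facts \cite{AD}. There are four singular fibers, and each is a triangle. The group $\Lambda \simeq (\BZ/3)^2$, generated by the cyclic permutation of the coordinates and by $\mathrm{diag}(1,\zeta_3,\zeta_3^2)$, acts on $R$ over $\BP^1$. It acts by translations on the smooth fibers. It permutes transitively the sides of each triangle, and also its vertices.

Consider the threefold
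\[
V_0 := R \times_{\BP^1} R
\]
with its action of $\Lambda \times \Lambda$. It is an anticanonical divisor in $R \times R$, so its canonical bundle is trivial. Its singular points are the pairs $(p,p')$ of vertices of the same triangle. They are ordinary double points, with analytic equation
\begin{equation}\label{node}
uv = u'v' = t,
\end{equation}
where $t$ is a coordinate on the base.

Choose an automorphism $J$ of $\Lambda$ with $J^2 = -1$. It preserves no subgroup of order $3$. We put
\[
G := \{(a,Ja) \mid a \in \Lambda\} \subset \Lambda \times \Lambda.
\]

\begin{prop}\label{threefold}
There is a nonsingular projective threefold $V$ with a $G$-action, and a $G$-invariant fibration $g: V \to \BP^1$ in abelian surfaces, with the following properties.
\begin{enumerate}
\item[(i)] The group $G$ permutes the components of each fiber transitively.
\item[(ii)] Some fiber has components $D_1,D_2,D_3$ with $D_1 \cdot D_2 \cdot D_3 \neq 0$.
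\item[(iii)] There is a nowhere vanishing $G$-invariant holomorphic $3$-form on $V$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $D \subset V_0$ be the union of the graphs of the nine elements of $\Lambda$. It is a Weil divisor invariant under $\Lambda \times \Lambda$. We define $V$ to be the blow-up of $V_0$ along $D$. It is projective and carries an action of $G$ over $\BP^1$.

We first check that $V \to V_0$ is a small resolution. It is an isomorphism over the nonsingular locus. The analytic local class group of (\ref{node}) is $\BZ$. A divisorial ideal with nonzero class is isomorphic, as a module, to a positive power of $(u,u')$ or of $(u,v')$, so its blow-up is one of the two small resolutions. We therefore need to see that $D$ has nonzero class at each singular point $(p,p')$.

Exactly three of the graphs pass through $(p,p')$. Each is a nonsingular surface, so it is not Cartier at this singular point and has nonzero class. They are permuted transitively by $\{0\} \times \mathrm{Stab}_\Lambda(p')$. This group has order $3$, so it acts trivially on the local class group. Hence the three classes are equal, and their sum is nonzero.

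(i) Since the resolution is small, the components of a singular fiber of $g$ are indexed by the nine pairs of sides of a triangle. Let $\Lambda_0 \subset \Lambda$ be the stabilizer of a side; it has order $3$. An element $(a,Ja)$ fixes a pair of sides only if $a$ and $Ja$ both lie in $\Lambda_0$, that is, only if $a = 0$. As $|G| = 9$, the action is transitive. The other fibers are irreducible.

(ii) The blow-up of $(u,u')$ has a chart with coordinates $x,u',v$, where
\[
u = xu', \qquad v' = xv, \qquad t = xu'v.
\]
The other chart and the other small resolution are symmetric to this one. Thus the singular fibers of $g$ are reduced normal crossing divisors. The three components through the origin of such a chart correspond to distinct pairs of sides. Their intersection number is therefore positive.

(iii) A small resolution is crepant, so $V$ has a nowhere vanishing $3$-form. It is invariant because $G$ acts trivially on the base and by translations on the smooth fibers.
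\end{proof}

\subsection{Invariant cohomology}
Now let $K = Rg_*\BQ_V$. For a point $y \in \BP^1$ with fiber $F$, we have
\begin{equation}\label{supported}
\mathrm{Hom}(\BQ_y[-2],K) = H^2_F(V),
\end{equation}
and the components of $F$ form a basis of this space. On the stalk at $y$, the morphism attached to a class sends $1$ to the restriction of that class to $F$.

\begin{prop}\label{invariant}
The fibration $g$ is neither locally multiplicative nor multiplicative. However, the filtration induced on the subring $H^*(V)^G$ is multiplicative.
\end{prop}

\begin{proof}
Let $F$ be a fiber as in Proposition \ref{threefold} (ii). The complex $\BQ_y[-2]$ lies in perverse degree $2 = b+1$, so each morphism in (\ref{supported}) factors through $K_{\leq 1}$. Hence the classes $[D_1]|_F$ and $[D_2]|_F$ lie in $P_1H^2(F)$. Their product is nonzero, since it has nonzero degree on $D_3$. But $P_2H^4(F) = 0$ by Lemma \ref{stalk} (ii). So $g$ is not locally multiplicative. By Theorem \ref{criteria} (ii), it is not multiplicative either.

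For the last assertion, write $K = K^G \oplus K'$ using the averaging projector, and choose the constituents compatibly with this splitting. Then $(P_iH^*(V))^G$ is the sum of the groups $H^*(\BP^1,A)$ over the constituents $A$ of $K^G$ of level at most $i$. As in Lemma \ref{triples}, it suffices to prove that $\mu = 0$ for every deficient triple in which $A_1$ is a constituent of $K^G$.

If $\mu \neq 0$, there is a relevant stratum. By Proposition \ref{relevant} it is a point $y$, and all three $A_k$ are supported at $y$ and have level at least $1$. The levels add up to at most $2r-1 = 3$, so they all equal $1$. In particular $A_1 \simeq \BQ_y[-2]$. By (\ref{supported}), the inclusion $A_1 \to K$ is a $G$-invariant combination of the components of the fiber over $y$, whose restriction to this fiber is nonzero. By Proposition \ref{threefold} (i), such a combination is a multiple of the whole fiber. The class of a fiber restricts to zero on it, which is a contradiction.
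\end{proof}

\subsection{Proof of Theorem \ref{examples} (i)}
Let $E$ be an elliptic curve. Identify $G$ with $E[3]$, acting on $E$ by translations. We define
\[
f: X := (V \times E)/G \longrightarrow Y := \BP^1 \times (E/G).
\]
The diagonal action on $V \times E$ is free. So $X$ is a nonsingular projective fourfold, and its canonical bundle is trivial by Proposition \ref{threefold} (iii).

The base change of $f$ along the finite \'etale cover $\BP^1 \times E \to Y$ is $g \times \mathrm{id}_E$, which is also a smooth base change of $g$. Hence $f$ is a fibration in abelian surfaces. By Lemma \ref{formal} (i) and Proposition \ref{invariant}, it is not locally multiplicative.

On the other hand, $G$ acts trivially on $H^*(E)$. Lemma \ref{formal} and its proof give
\[
H^*(X) = H^*(V)^G \otimes H^*(E), \qquad P_iH^*(X) = (P_iH^*(V))^G \otimes H^*(E).
\]
So $f$ is multiplicative by Proposition \ref{invariant}.

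Finally, the fibration $V \times (E/G) \to Y$ has the same base change to $\BP^1 \times E$ as $f$. It is not multiplicative, by Lemma \ref{formal} (ii) and Proposition \ref{invariant}. \qed

\section{A locally multiplicative sevenfold}\label{sec4}

It remains to prove Theorem \ref{examples} (ii). The first solution of (\ref{three}) with $s > 0$ is
\[
s = 1, \qquad c = 2, \qquad b = 3, \qquad r = 4.
\]
We construct a fibration of this type in which a triple product is the first Chern class of a Poincar\'e bundle, so that it vanishes on fibers but not globally. Classes which vanish on fibers also underlie Voisin's obstructions to multiplicative splittings for smooth families \cite{Voisin}. For a smooth family, however, the filtration itself is always multiplicative.

\subsection{Construction}
Let $E$ be an elliptic curve, and let $\CL$ be the normalized Poincar\'e bundle on $E \times E$. Its first Chern class $\ell$ satisfies
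\begin{equation}\label{poincare}
\ell \in H^1(E) \otimes H^1(E), \qquad \int_{E \times E} \ell^2 = -2.
\end{equation}
We omit pullbacks from the notation. Let $t_0,t_1,t_2$ be homogeneous coordinates on $\BP^2$, and put
\[
Y := \BP^2 \times E, \qquad Y_0 := \{t_1 = t_2 = 0\} \times E \subset Y.
\]
We regard $\CL$ as a line bundle on $Y \times E = \BP^2 \times E \times E$. Let $W \to Y \times E$ be the bundle of lines in $\CO \oplus \CL \oplus \CL$. The projection $\pi: W \to Y$ is smooth and projective of relative dimension $3$.

On $W$ we consider the bundles
\[
\CA := \CO_{\BP^2}(1), \qquad \CB := \CL \otimes \CO_W(1), \qquad \CV := \CA^{\oplus 2} \oplus \CB^{\oplus 2}.
\]
The bundle $\CV$ carries the standard nondegenerate alternating form with values in $\CM := \CA \otimes \CB$. The two projections $\CO_W(-1) \to \CL$ give sections $w_1,w_2$ of $\CB$. The section
\[
\sigma := (t_1,t_2,w_1,w_2) \in H^0(W,\CV)
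\]
vanishes transversally along a surface $\Gamma$, which maps isomorphically to $Y_0 \times E = E \times E$. Both $\CA$ and $\CO_W(1)$ are trivial on $\Gamma$, so that
\begin{equation}\label{onGamma}
\CV|_\Gamma \simeq \CO^{\oplus 2} \oplus \CL^{\oplus 2}, \qquad \CM|_\Gamma \simeq \CL.
\end{equation}

Let $\mathrm{LG}(\CV) \to W$ be the bundle of Lagrangian planes in $\CV$. Its tautological subbundle $\Pi$ fits into an exact sequence
\begin{equation}\label{taut}
0 \to \Pi \to \CV \to \Pi^* \otimes \CM \to 0.
\end{equation}
Each fiber is a quadric threefold, on which $h := c_1(\Pi^*)$ is the hyperplane class and $c_2(\Pi)$ is the class of a line. We define
\[
X \subset \mathrm{LG}(\CV)
\]
to be the zero scheme of the image of $\sigma$ in $\CV/\Pi$. It parameterizes the Lagrangian planes which contain $\sigma$. Let $g: X \to W$ be the projection, and put
\[
f := \pi \circ g: X \to Y, \qquad \Theta := g^{-1}(\Gamma) = \mathrm{LG}(\CV|_\Gamma).
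\]

\begin{lem}\label{geometry}
The morphism $f$ is a fibration of type $(3,4)$, and it is smooth over $Y \smallsetminus Y_0$. The normal bundle of $\Theta$ in $X$ is $\Pi|_\Theta$.
\end{lem}

\begin{proof}
Over $W \smallsetminus \Gamma$, the morphism $g$ is the $\BP^1$-bundle $\BP(\sigma^\perp/\sigma)$. So $X \smallsetminus \Theta$ is nonsingular and irreducible of dimension $7$, and it is smooth over $Y$.

The derivative of $\sigma$ identifies the normal bundle of $\Theta$ in $\mathrm{LG}(\CV)$ with $\CV$. The derivative of the equation of $X$ along $\Theta$ then becomes the surjection $\CV \to \CV/\Pi$. Hence $X$ is nonsingular of dimension $7$ along $\Theta$, and the normal bundle of $\Theta$ in $X$ is $\Pi$. Since $\dim \Theta = 5$, the variety $X$ is irreducible.

The fibers of $\Theta \to Y_0$ are quadric threefold bundles over $E$, so they have dimension $4$. Thus all fibers of $f$ have dimension $4$. An equidimensional morphism of nonsingular varieties is flat.
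\end{proof}

Let $\theta \in H^4(X)$ be the class of $\Theta$. By Lemma \ref{geometry}, we have $\theta|_\Theta = c_2(\Pi)$.

\begin{lem}\label{push}
The pushforward of $\theta^2|_\Theta$ along $\Theta \to \Gamma$ equals $-\ell$.
\end{lem}

\begin{proof}
By (\ref{onGamma}), the class $c_4(\CV)$ vanishes on $\Theta$. The sequence (\ref{taut}) then gives the relation
\[
c_2(\Pi)\left(c_2(\Pi) + h\ell + \ell^2\right) = 0 \in H^8(\Theta).
\]
The class $c_2(\Pi)$ pushes forward to $0$, and $h\,c_2(\Pi)$ pushes forward to $1$. The lemma follows from the projection formula.
\end{proof}

\subsection{The perverse filtration}
The classes $\theta$ and $\theta h$ are supported on $\Theta = g^{-1}(\Gamma)$. So the four classes $1,h,\theta,\theta h$ define a morphism
\begin{equation}\label{split}
\BQ_W \oplus \BQ_W[-2] \oplus \BQ_\Gamma[-4] \oplus \BQ_\Gamma[-6] \to Rg_*\BQ_X.
\end{equation}
Over a point outside $\Gamma$, the classes $1,h$ restrict to a basis of the cohomology of the fiber, which is a line. Over a point of $\Gamma$, the four classes restrict to $1,h,c_2(\Pi),h\,c_2(\Pi)$, which form a basis of the cohomology of the quadric. Therefore (\ref{split}) is an isomorphism.

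Applying $R\pi_*$, we obtain $K = K' \oplus K''$ with
\[
K' = R\pi_*\left(\BQ_W \oplus \BQ_W[-2]\right), \qquad K'' = \left(\BQ_{Y_0}[-4] \oplus \BQ_{Y_0}[-6]\right) \otimes H^*(E).
\]
The cohomology sheaves of $K'$ are local systems on $Y$. Those of $K''$ are local systems on $Y_0$, which has codimension $2$. In terms of the standard truncation functors, this means that
\begin{equation}\label{trunc}
K_{\leq i} = \tau_{\leq i}K' \oplus \tau_{\leq i+2}K''.
\end{equation}

\subsection{Proof of Theorem \ref{examples} (ii)}
We first show that $f$ is not multiplicative. The summand $\BQ_\Gamma[-4]$ of (\ref{split}) induces an $H^*(W)$-linear map
\[
H^*(\Gamma) = H^*(Y_0) \otimes H^*(E) \to H^{*+4}(X),
\]
which sends $1$ to $\theta$ and $\ell$ to $\theta\ell$. By (\ref{trunc}), it maps $H^*(Y_0) \otimes H^k(E)$ into $P_{k+2}$. Using (\ref{poincare}), we find
\[
\theta \in P_2H^4(X), \qquad \theta\ell \in P_3H^6(X).
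\]
If $\theta^2$ lay in $P_4H^8(X)$, it would be orthogonal to $\theta\ell$ by (\ref{orth}), since $4+3 < 2r = 8$. But Lemma \ref{push} gives
\[
\int_X \theta^2 \cdot \theta\ell = \int_\Theta \theta^2\ell = -\int_\Gamma \ell^2 = 2.
\]
Hence $P_2 \cdot P_2 \not\subset P_4$.

Next we show that $f$ is locally multiplicative. Fix $y \in Y$ with fiber $F$, and put
\[
I := \CH^*(K'')_y \subset H^*(F).
\]
By (\ref{trunc}), the perverse filtration of the fiber is
\[
P_iH^d(F) =
\begin{cases}
H^d(F) & \text{if } d \leq i,\\
I^d & \text{if } i < d \leq i+2,\\
0 & \text{if } d > i+2.
\end{cases}
\]
This filtration is multiplicative as soon as $I$ is an ideal with $I \cdot I = 0$. If $y \notin Y_0$, then $I = 0$. So we assume $y \in Y_0$.

Consider the specialization map from $H^*(F)$ to the cohomology of a nearby fiber over $Y \smallsetminus Y_0$. It is a ring homomorphism. It is injective on $\CH^*(K')_y$, because $K'$ has locally constant cohomology, and it is zero on $I$. So $I$ is its kernel, and in particular $I$ is an ideal.

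By construction, $I$ is spanned by the restrictions of the classes $\theta\gamma$ and $\theta h\gamma$, where $\gamma \in H^*(E)$ is pulled back from the last factor of $Y \times E$. To prove $I \cdot I = 0$, it is thus enough to prove $\theta^2|_F = 0$. Since $I$ is an ideal, this class lies in $I^8$. The space $I^8$ is spanned by $\theta h[\mathrm{pt}]$, which has degree $1$ on the component $\Theta_y$ of $F$. On the other hand, Lemma \ref{push} and (\ref{poincare}) give
\[
\int_{\Theta_y} \theta^2 = -\int_{\{y\} \times E} \ell = 0.
\]
Therefore $\theta^2|_F = 0$, and $f$ is locally multiplicative. \qed

\subsection{Proof of Theorem \ref{main}}
Strong multiplicativity implies both multiplicativity and local multiplicativity. So the two implications hold in the stated ranges by Theorem \ref{criteria} (i) and (ii).

The complementary ranges are $b \geq 3$, $r \geq 4$ for part (i), and $b \geq 2$, $r \geq 2$ for part (ii). Theorem \ref{examples} provides counterexamples of types $(3,4)$ and $(2,2)$ respectively. Taking $T$ and $T'$ to be projective spaces in Lemma \ref{formal} (ii), we obtain projective counterexamples of every larger type. \qed

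\begin{thebibliography}{99}

\bibitem{AD} M. Artebani and I. Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. (2) 55 (2009).

\bibitem{BBD} A. A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{dCHM} M. A. de Cataldo, T. Hausel, and L. Migliorini, \emph{Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$}, Ann. of Math. (2) 175 (2012).

\bibitem{dCMS} M. A. de Cataldo, D. Maulik, and J. Shen, \emph{Hitchin fibrations, abelian surfaces, and the $P=W$ conjecture}, J. Amer. Math. Soc. 35 (2022).

\bibitem{HMMS} T. Hausel, A. Mellit, A. Minets, and O. Schiffmann, \emph{$P=W$ via $\mathcal{H}_2$}, arXiv:2209.05429.

\bibitem{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en $K$-th\'eorie alg\'ebrique}, in Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973.

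\bibitem{MS} D. Maulik and J. Shen, \emph{The $P=W$ conjecture for $\mathrm{GL}_n$}, Ann. of Math. (2) 200 (2024).

\bibitem{MSY} D. Maulik, J. Shen, and Q. Yin, \emph{Perverse filtrations and Fourier transforms}, Acta Math. 234 (2025); arXiv:2308.13160.

\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. Inst. Hautes \'Etudes Sci. 111 (2010).

\bibitem{Schoen} C. Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988).

\bibitem{Voisin} C. Voisin, \emph{Chow rings and decomposition theorems for families of $K3$ surfaces and Calabi--Yau hypersurfaces}, Geom. Topol. 16 (2012).

\bibitem{Z1} Z. Zhang, \emph{Multiplicativity of perverse filtration for Hilbert schemes of fibered surfaces}, Adv. Math. 312 (2017); arXiv:1512.04643.

\bibitem{Z2} Z. Zhang, \emph{Multiplicativity of perverse filtration for Hilbert schemes of fibered surfaces, II}, Trans. Amer. Math. Soc. 374 (2021).

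\bibitem{Z3} Z. Zhang, \emph{Local multiplicativity of perverse filtrations}, arXiv:2504.19439.

\end{thebibliography}

\end{document}
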